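\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\bE{\mathbb{E}}
\def\bR{\mathbb{R}}
\def\e{\varepsilon}
\def\loc{{\rm loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stratonovich solution for the wave equation in any dimension: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the wave equation on $\bR^d$ with a multiplicative Gaussian noise which is homogeneous in space and does not depend on time. We prove that a Stratonovich solution exists if and only if Dalang's condition holds, and that it is then unique. The dimension and the spectral measure are arbitrary, and solutions are only assumed to have locally square-integrable paths. Both the necessity and the uniqueness break down if the limit defining the Stratonovich integral is taken after the time integration. For non-negative covariances, we also show that subtracting a constant from the noise restores mean-square convergence beyond Dalang's condition, up to the threshold known for the Skorohod solution.
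\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the equation
\begin{equation}
\label{wave}
\begin{cases}
\dfrac{\partial^2 v}{\partial t^2}(t,x)=\Delta v(t,x)+v(t,x)\dot{W}(x), \qquad t>0,\ x \in \bR^d \quad (d\geq 1)\\[2mm]
v(0,x)=1, \quad \dfrac{\partial v}{\partial t}(0,x)=0.
\end{cases}
\end{equation}
Here $\{W(\varphi);\varphi\in\cD(\bR^d)\}$ is a centered Gaussian process with
\[
\bE[W(\varphi)W(\psi)]=\int_{\bR^d}\cF\varphi(\xi)\overline{\cF\psi(\xi)}\mu(d\xi)=:\langle\varphi,\psi\rangle_{\cH},
\]
and $\mu$ is any non-zero symmetric tempered measure. The covariance $\gamma=\cF\mu$ is therefore a distribution, which need not be non-negative.

Let $p_\e$ be the centered Gaussian density with covariance $\e I$. The field $\dot W^\e(x)=W(p_\e(x-\cdot))$ has smooth paths. If it replaces $\dot W$ in \eqref{wave}, the equation has a unique smooth solution, which we call $v^\e$. We write $G(t,\cdot)$ for the distribution with Fourier transform $\sin(t|\xi|)/|\xi|$. It is supported in $\{|x|\le t\}$, and integrals against it are understood as convolutions.

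\begin{definition}
\label{def-sol}
{\rm Let $0<T\le\infty$. A measurable random field $v$ with paths in $L^2_\loc([0,T)\times\bR^d)$ is a {\bf Stratonovich solution} on $[0,T)$ if the fields
\[
I^\e(s,t,x)=\int_{\bR^d}G(t-s,x-y)v(s,y)\dot W^\e(y)dy
\]
converge in probability in $L^2_\loc(\{0\le s\le t<T\}\times\bR^d)$ as $\e\downarrow0$, and their limit, denoted by a $W^\circ(dy)$ integral, satisfies almost surely, for a.e.\ $(t,x)$,
\begin{equation}
\label{mild}
v(t,x)=1+\int_0^t\left(\int_{\bR^d}G(t-s,x-y)v(s,y)W^\circ(dy)\right)ds.
\end{equation}}
\end{definition}

This is the definition of Balan \cite{B21}, except that the limit is taken in $L^2_\loc$ instead of at each point. This gives a meaning to the $ds$ integral in every dimension. The solution that we construct also satisfies the pointwise definition.

For $N>0$ and $\e\ge0$, let
\[
D_\e(N)=\int_{\bR^d}\frac{e^{-\e|\xi|^2}}{N^2+|\xi|^2}\,\mu(d\xi),\qquad D(N)=D_0(N).
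\]
{\em Dalang's condition} is
\begin{equation}
\label{D}
D(1)<\infty. \tag{D}
\end{equation}

Theorem 1.2 of \cite{B21} gives a solution when $d\le2$, $\gamma$ is a non-negative function, $\mu$ has a density, and $\int(1+|\xi|^2)^{-1/2}\mu(d\xi)<\infty$. Under a comparable condition and for $d\le 2$, a unique pathwise solution is obtained in \cite{CDST2}. The closest result to ours is Theorem 1.1 of X.~Chen and Hu \cite{CH}, which assumes that $d\le3$ and $\gamma\ge0$. It states that (D) is sufficient for existence, and that (D) is necessary for the existence of a square-integrable solution {\em which is given by the series of multiple Stratonovich integrals}. It makes no uniqueness claim, and its proof uses $G\ge0$. Guo, Song and Wu \cite{GSW} extended it to fractional equations, again under non-negativity assumptions. Time-dependent noise is treated in \cite{XC,LC} for $d\le3$. Rough noise in dimension one is treated in \cite{WXZ}, in the Skorohod sense.

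Our first result removes the restrictions on the dimension, on the covariance and on the form of the solution, and adds uniqueness. We let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. As in \cite{B21}, $H_n^\e$ is defined by $H_0^\e=1$ and
\[
H_n^\e(t,x)=\int_0^t\int_{\bR^d}G(t-s,x-y)H_{n-1}^\e(s,y)\dot W^\e(y)dyds.
\]
Its limit $H_n(t,x)$ as $\e\downarrow0$, when it exists, is the $n$-th multiple Stratonovich integral associated with \eqref{wave}.

\begin{theorem}
\label{main}
For any $d\ge1$ and any $\mu$, the following are equivalent:
\begin{itemize}
\item[(a)] condition (D) holds;
\item[(b)] equation \eqref{wave} has a Stratonovich solution on some interval $[0,T)$;
\item[(c)] for some $T>0$, $v^\e$ converges in probability in $C([0,T];L^2_\loc(\bR^d))$ along some sequence $\e\downarrow0$;
\item[(d)] $\liminf_{\e\downarrow0}\bE[v^\e(t,0)]<\infty$ for some $t>0$.
\end{itemize}
In this case, $v(t,x)=1+\sum_{n\ge1}H_n(t,x)$ is a Stratonovich solution on $[0,\infty)$, and every Stratonovich solution on $[0,T)$ is almost surely equal to $v$ almost everywhere. For all finite $p\ge2$ and $T,N>0$,
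\begin{gather}
\label{conv}
\sup_{(t,x)\in[0,T]\times\bR^d}\|v^\e(t,x)-v(t,x)\|_p\to0\quad\mbox{as }\e\downarrow0,\\
\label{mom}
\|v(t,x)\|_p\le\sqrt2\exp\big(2Nt+9pt^2D(N)\big).
\end{gather}
Moreover, $I^\e(s,t,x)$ converges in $L^2(\Omega)$, uniformly in $0\le s\le t\le T$ and $x\in\bR^d$.
\end{theorem}

For instance, the theorem gives a solution for the Riesz kernel $\gamma(x)=|x|^{-\alpha}$ with $\alpha<2$ in all dimensions $d\ge4$. It also does so for $d=1$ and $\mu(d\xi)=|\xi|^{1-2H}d\xi$ with any $H\in(0,1)$. If $\mu(cA)=c^\alpha\mu(A)$, the choice $N=(pt)^{1/(3-\alpha)}$ makes the exponent in \eqref{mom} of order $p^{1/(3-\alpha)}t^{(4-\alpha)/(3-\alpha)}$. This is the exact order in the cases covered by \cite{CH,GSW}.

For the existence, we write the noise as $X+\dv Z$, where $X$ and $Z$ have finite variance under (D). This device goes back to Lieb and Yamazaki \cite{LY} for the polaron; see also \cite{MV}. We then take $\nabla v+Zv$ as an unknown, as is done with the quasi-derivative in \cite{SS}. This turns \eqref{wave} into a first-order system on $L^2(\Omega)$, whose Picard iterates can be estimated without any sum over pairings. For the necessity, we test the equation against the exponential of a smoothed noise, in the spirit of \cite{HL}.

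\medskip

The definition used in \cite{CH,GSW}, and the identity checked in Section 3.4 of \cite{B21}, place the limit outside the time integral:
\begin{equation}
\label{outer}
v(t,x)=1+\lim_{\e\downarrow0}\int_0^t\int_{\bR^d}G(t-s,x-y)v(s,y)\dot W^\e(y)dyds.
\end{equation}
The solution of Theorem \ref{main} satisfies \eqref{outer} in $L^2(\Omega)$. One might expect that Theorem \ref{main} remains true with this weaker definition. Our second result shows that it does not.

\begin{theorem}
\label{wild}
Suppose that $\mu(\bR^d)=\infty$ and
\[
K_\mu:=\sup_{z\in\bR^d}\int_{\bR^d}\frac{\mu(d\xi)}{(1+|\xi+z|^2)^2}<\infty.
\]
Then there are infinitely many spatially stationary fields $v$, continuous in $L^p(\Omega)$ for every finite $p$, which satisfy \eqref{outer} in $L^2(\Omega)$ for all $(t,x)$.
\end{theorem}

The hypotheses hold for white noise in dimensions $d\le3$, and for Riesz kernels with $\alpha<d\wedge4$. So solutions of \eqref{outer} can be non-unique under (D), and they can exist without (D). In particular, the assumption on the series cannot be dropped from the necessity statement of \cite{CH}. The construction is a simple form of convex integration; compare \cite{MS}.

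\medskip

Finally, we go beyond (D). Let $\overline v^{\e}$ be the solution of \eqref{wave} with $\dot W$ replaced by $\dot W^\e-D_\e(1)$, and let $B_R=\{|x|<R\}$.

\begin{theorem}
\label{renorm}
Let $d\ge1$. Suppose that $\gamma$ is a non-negative measure and
\begin{equation}
\label{R}
\int_1^\infty\left(\frac{\mu(B_R)}{R^3}\right)^2\frac{dR}{R}<\infty. \tag{R}
\end{equation}
Then there is a random field $\overline v$ such that for all finite $T,R>0$ and $p\ge1$, as $\e\downarrow0$,
\[
\sup_{(t,x)\in[0,T]\times\bR^d}\|\overline v^{\e}(t,x)-\overline v(t,x)\|_2\to0,\qquad
\bE\sup_{t\le T}\|\overline v^{\e}(t)-\overline v(t)\|^p_{L^2(B_R)}\to0.
\]
\end{theorem}

Condition (R) holds for white noise in dimension two, and for Riesz kernels with $\alpha<d\wedge3$. It is weaker than $\int(1+|\xi|^2)^{-3/2}\mu(d\xi)<\infty$, the sufficient condition for the Skorohod solution in \cite{CDST1}. We do not prove that (R) is necessary. We note only that for white noise in dimension three, where $\mu(B_R)=cR^3$, the Skorohod series already diverges in $L^2(\Omega)$ after a finite time \cite{BCC}.

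Pathwise results for white noise on the torus are given in \cite{GUZ}. Our construction of the limiting operator uses the exponential transformation of \cite{HL,MvZ}. The new points are the spectral condition (R) and the moment bounds. The latter come from Gaussian isoperimetry, a method used for other functionals in \cite{FO,LC}.

\medskip

Section \ref{s-moll} contains the estimates for fixed $\e$. Theorems \ref{main}, \ref{wild} and \ref{renorm} are proved in Sections \ref{s-main}, \ref{s-wild} and \ref{s-ren}. Deterministic lemmas are collected in Appendices A and B. We write $\Box=\partial_t^2-\Delta$. The bracket $\langle\cdot,\cdot\rangle$ is the pairing in the space variable, and $H^{-1}(B)$ is the dual of $H_0^1(B)$.

\section{Equation with mollified noise}
\label{s-moll}

\subsection{Stationary fields}

We work with random variables which are measurable with respect to $W$. Let $\cH_n$ be the $n$-th Wiener chaos and $\cP_n=\cH_0\oplus\dots\oplus\cH_n$. Hypercontractivity and the product formula (see \cite{nualart}) give
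\begin{align}
\label{hyper}
\|F\|_p&\le(p-1)^{n/2}\|F\|_2 &&\mbox{for } F\in\cP_n,\ p\ge2,\\
\label{prod}
\|gF\|_2&\le2\sqrt n\,\|g\|_2\|F\|_2 &&\mbox{for } g\in\cH_1,\ F\in\cP_{n-1}.
\end{align}

The translations $W(\varphi)\mapsto W(\varphi(\cdot-x))$ induce a strongly continuous unitary group $(U_x)_{x\in\bR^d}$ on $L^2(\Omega)$. It preserves laws, products, and each $\cH_n$. We identify $F\in L^2(\Omega)$ with a measurable version of the stationary field $F(x)=U_xF$, whose paths lie in $L^2_\loc$. Thus $\phi^\e:=\dot W^\e(0)$ is identified with $\dot W^\e$.

Let $\nabla$ be the vector of skew-adjoint generators of $(U_x)$, and define $\dv$ and $\Delta$ from it as usual. On $\cH_n$, the operator $-\Delta$ multiplies the Fourier transform of the kernel by $|\xi_1+\dots+\xi_n|^2$. Set
\[
S_t=\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}},\qquad \cJ f(t)=\int_0^tS_{t-s}f(s)ds.
\]
By the spectral theorem, $\|S_t\|\le t$ and $\|S_t\dv\|\le1$. The same theorem, applied to the averages $\int\varphi(x)U_xF\,dx$, shows that on paths $\nabla$ is the distributional gradient and $S_t$ is convolution with $G(t,\cdot)$. In particular, the Leibniz rule holds for variables which belong to $L^4(\Omega)$ together with their gradients.

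Let $\cP^\infty$ be the set of elements of $\bigcup_n\cP_n$ which are smooth vectors for $(U_x)$. It is dense in $L^2(\Omega)$, it contains $\phi^\e$, and it is an algebra by \eqref{hyper}.

\subsection{A first-order system}

Fix $N>0$. For $X\in\cH_1$ and $Z\in\cH_1^d$, let $\kappa=\kappa(X,Z)=(N^{-2}\|X\|_2^2+\|Z\|_2^2)^{1/2}$. We write elements of $L^2(\Omega)^{2+2d}$ as $u=(a,b,q,r)$, where $a,b$ are scalars and $q,r$ are vectors, and we define
\[
Au=(Nb,\ \dv q,\ \nabla b,\ 0),\qquad
Mu=\big(0,\ N^{-1}Xa-Z\cdot(q-r),\ Zb,\ Zb\big).
\]
The operator $A$ is the sum of a skew-adjoint operator and an operator of norm $N$. Hence $\|e^{tA}\|\le e^{Nt}$ for $t\geq 0$. Moreover, $e^{tA}$ preserves $\cP_n^{2+2d}$. Let $u_0(t)=(N,0,0,0)$ and
\begin{equation}
\label{dyson}
u_n(t)=1_{\{n=1\}}e^{tA}(0,0,Z,Z)+\int_0^te^{(t-s)A}Mu_{n-1}(s)ds,\qquad n\ge1.
\end{equation}

\begin{lemma}
\label{l-sys}
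For $n\ge1$, we have $u_n(t)\in\cP_n^{2+2d}$ and
\begin{equation}
\label{un}
\|u_n(t)\|_2\le e^{2Nt}(3\kappa)^n\sqrt{n!}\,\frac{t^{n-1}}{(n-1)!}.
\end{equation}
The map $(X,Z)\mapsto u_n\in C([0,T];L^2(\Omega)^{2+2d})$ is continuous.
\end{lemma}

\begin{proof}
If $u\in\cP_{n-1}^{2+2d}$, then \eqref{prod} and the Cauchy--Schwarz inequality give
\begin{equation}
\label{Mb}
\|Mu\|_2^2\le4n\Big[(N^{-2}\|X\|_2^2+2\|Z\|_2^2)\|(a,q,r)\|_2^2+2\|Z\|_2^2\|b\|_2^2\Big]\le9n\kappa^2\|u\|_2^2.
\end{equation}
Since $Mu_0=(0,X,0,0)$, we have $\|u_1(t)\|_2\le e^{Nt}(\sqrt2+Nt)\kappa\le3\kappa e^{2Nt}$. Inequality \eqref{un} now follows by induction from \eqref{dyson} and \eqref{Mb}. So does the continuity, because $M$ is linear in $(X,Z)$.
\end{proof}

We apply this with
\[
X^\e=N^2(N^2-\Delta)^{-1}\phi^\e,\qquad Z^\e=-\nabla(N^2-\Delta)^{-1}\phi^\e,
\]
for which
\begin{equation}
\label{split}
\phi^\e=X^\e+\dv Z^\e\quad\mbox{and}\quad\kappa(X^\e,Z^\e)^2=D_\e(N).
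\end{equation}
Let $u_n^\e$ be the corresponding sequence. Let $h_n^\e(t)=H_n^\e(t,0)$, so that $h_n^\e=\cJ(\phi^\e h_{n-1}^\e)$ for $n\ge1$. We set $h_{-1}^\e=0$.

\begin{lemma}
\label{l-id}
For every $\e>0$ and $n\geq 0$,
\begin{gather}
\label{id}
u_n^\e=\big(Nh_n^\e,\ \partial_th_n^\e,\ \nabla h_n^\e+Z^\e h_{n-1}^\e,\ Z^\e h_{n-1}^\e\big),\\
\label{hn}
\|h_n^\e(t)\|_2\le e^{2Nt}\frac{\big(3t\sqrt{D_\e(N)}\big)^n}{\sqrt{n!}}.
\end{gather}
Moreover, $v^\e(t,0)=\sum_{n\ge0}h_n^\e(t)$. This series and the series of gradients converge in $C([0,T];L^p(\Omega))$ for all $p$ and $T$.
\end{lemma}

\begin{proof}
We omit $\e$. By induction, $h_n$ is a $C^2$ function of $t$ with values in $\cP_n\cap\cP^\infty$, and $\Box h_n=\phi h_{n-1}$. By \eqref{split}, this equation reads
\[
\partial_t^2h_n=\dv(\nabla h_n+Zh_{n-1})-Z\cdot\nabla h_{n-1}+Xh_{n-1}.
\]
Hence the right-hand side $\widetilde u_n$ of \eqref{id} is a classical solution of $\partial_t\widetilde u_n=A\widetilde u_n+M\widetilde u_{n-1}$. Its initial value is $(0,0,Z,Z)$ if $n=1$, and $0$ if $n\ge2$. Duhamel's formula gives \eqref{id}.

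We obtain \eqref{hn} by integrating \eqref{un} in time. Also $\|\nabla h_n\|_2\le\sqrt2\|u_n\|_2$, so both series converge by \eqref{hyper}. The sum $h$ satisfies $h=1+\cJ(\phi h)$. By Lemma \ref{l-dual} with $r=0$, the field $U_xh(t)$ equals $v^\e(t,x)$ almost everywhere. Both fields are continuous in probability, so they agree almost surely at each point.
\end{proof}

\subsection{A lower bound for the mean}

Let $N_\e>0$ be the unique solution of $D_\e(N)=N^2$. If (D) fails, then $D_\e(N)\to\infty$ for each $N$, and hence $N_\e\to\infty$ as $\e\downarrow0$. Define
\[
Y_\e=(N_\e^2-\Delta)^{-1}\phi^\e,\qquad\psi_\e=e^{Y_\e},\qquad\Theta_\e=\big(Y_\e+N_\e^{-2}|\nabla Y_\e|^2\big)e^{Y_\e}.
\]
We have $\bE[\phi^\e Y_\e]=N_\e^2\,\bE Y_\e^2+\bE|\nabla Y_\e|^2=D_\e(N_\e)=N_\e^2$. So the Gaussian vector $(Y_\e,\nabla Y_\e/N_\e)$ has total variance $1$, and for an absolute constant $C$,
\begin{equation}
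\label{psi-b}
\|\psi_\e\|_2+N_\e^{-1}\|\nabla\psi_\e\|_2+\|\Theta_\e\|_2\le C.
\end{equation}
The chain rule and Gaussian integration by parts give
\begin{equation}
\label{psi-eq}
(\Delta+\phi^\e)\psi_\e=N_\e^2\Theta_\e,\qquad
\bE\Theta_\e=N_\e^{-2}\bE[\phi^\e\psi_\e]=\bE\psi_\e\ge1.
\end{equation}

\begin{proposition}
\label{p-low}
There is an absolute constant $c>0$ such that for all $t,\e>0$,
\[
\bE[v^\e(t,0)]\ge\cosh(ctN_\e)-2.
\]
\end{proposition}

\begin{proof}
Let $\Pi_m$ be the projection onto $\cP_m$, where $m\ge1$. By \eqref{prod}, the operator $L_m=-\Delta-\Pi_m\phi^\e$ on $\cP_m$ is self-adjoint and bounded below. The $n$-th Picard term of $\cos(t\sqrt{L_m})1$ lies in $\cP_n$ and equals $h_n^\e(t)$ if $n\le m$. For all $m$, its norm is at most $(2\|\phi^\e\|_2)^n\sqrt{n!}\,t^{2n}/(2n)!$. Therefore
\[
\bE[v^\e(t,0)]=\lim_{m\to\infty}\int\cos(t\sqrt\lambda)\,\nu_m(d\lambda),
\]
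where the probability measure $\nu_m$ is the spectral measure of $L_m$ in the vector $1$.

The Hermite series of $\psi_\e$ converges in $L^4(\Omega)$ by \eqref{hyper}. Hence $L_m\Pi_m\psi_\e\to-N_\e^2\Theta_\e$ in $L^2(\Omega)$. By \eqref{psi-b}, \eqref{psi-eq} and the Cauchy--Schwarz inequality for the form of $|L_m|$, we have for large $m$,
\[
N_\e^4\le|\bE[L_m\Pi_m\psi_\e]|^2\le\|\psi_\e\|_2\|L_m\Pi_m\psi_\e\|_2\int|\lambda|\,\nu_m(d\lambda)\le C'N_\e^2\int|\lambda|\,\nu_m(d\lambda).
\]
Since $\int\lambda\,\nu_m(d\lambda)=-\bE\phi^\e=0$, it follows that $\int\lambda_-\,\nu_m(d\lambda)\ge c^2N_\e^2$, where $\lambda_-=\max(-\lambda,0)$. Now $\cos(t\sqrt\lambda)\ge\cosh(t\sqrt{\lambda_-})-2$ for all real $\lambda$. The function $y\mapsto\cosh(t\sqrt y)$ is convex and increasing on $[0,\infty)$, so Jensen's inequality concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}
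\label{s-main}

Condition (D) is assumed in Sections \ref{ss-conv} to \ref{ss-uniq}. These sections show that (a) implies (b), (c), (d) and the second half of the theorem. The converse implications are proved in Section \ref{ss-nec}.

\subsection{Convergence as $\e\downarrow0$}
\label{ss-conv}

By dominated convergence in the Fourier variable, $(X^\e,Z^\e)$ converges in $L^2(\Omega)$, hence in every $L^p(\Omega)$, to some $(X,Z)$. By Lemma \ref{l-sys}, \eqref{id} and \eqref{hyper}, $h_n^\e$ and $\nabla h_n^\e$ converge in $C([0,T];L^p(\Omega))$ for each $n$. So $H_n(t,x)$ exists.

Since $D_\e(N)\le D(N)$, the two series in Lemma \ref{l-id} converge uniformly in $\e$. Writing $v(t)=v(t,0)$ and $v^\e(t)=v^\e(t,0)$, we obtain
\begin{equation}
\label{conv2}
v^\e\to v\quad\mbox{and}\quad\nabla v^\e\to\nabla v\quad\mbox{in }C([0,T];L^p(\Omega)).
\end{equation}
By stationarity, this proves \eqref{conv}, and hence (d). Inequality \eqref{mom} follows from \eqref{hn}, \eqref{hyper} and the bound $\sum_{n\geq 0}y^n/\sqrt{n!}\le\sqrt2e^{y^2}$.

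\subsection{The limit is a Stratonovich solution}

Suppose that $F$ and $\nabla F$ belong to $L^4(\Omega)$. By \eqref{split} and the Leibniz rule,
\[
S_\tau(\phi^\e F)=S_\tau\dv(Z^\e F)+S_\tau(X^\e F-Z^\e\cdot\nabla F).
\]
As a map into $L^2(\Omega)$, the right-hand side is a bounded bilinear function of $(X^\e,Z^\e)$ and $(F,\nabla F)$ for the $L^4(\Omega)$ norms, uniformly in $\tau\le T$. By \eqref{conv2}, the variables $S_{t-s}(\phi^\e v(s))$ and $S_{t-s}(\phi^\e v^\e(s))$ therefore have the same limit in $L^2(\Omega)$, uniformly in $0\le s\le t\le T$.

The first of these variables is $I^\e(s,t,0)$. By stationarity, $I^\e$ converges as stated in the theorem, and hence also in the sense of Definition \ref{def-sol}. Letting $\e\downarrow0$ in $v^\e=1+\cJ(\phi^\e v^\e)$ gives \eqref{mild} for every $(t,x)$.

\subsection{Uniqueness}
\label{ss-uniq}

The next lemma does not use (D).

\begin{lemma}
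\label{l-F}
If $v$ is a Stratonovich solution on $[0,T)$, then $v\dot W^\e$ converges in probability in $L^2_\loc([0,T);H^{-1}_\loc)$ to some $F$, and
\[
v(t)=1+\int_0^tG(t-s,\cdot)*F(s)ds.
\]
In particular, $v$ has a version in $C([0,T);L^2_\loc)$ with $v(0)=1$, and $\Box v=F$.
\end{lemma}

\begin{proof}
Let $T'+\delta<T$. Apply \eqref{obs} to $f=v(s)(\dot W^\e-\dot W^{\e'})$, square, and integrate over $s\in[0,T']$. This shows that $v\dot W^\e$ is Cauchy in probability in $L^2(0,T';H^{-1}(B_R))$ for each $R$. By \eqref{map}, the limit of $I^\e(s,t,\cdot)$ is $G(t-s,\cdot)*F(s)$. The remaining statements follow from \eqref{mild} and \eqref{map}.
\end{proof}

Let $v$ be any Stratonovich solution on $[0,T)$. Fix $T'<T$ and $R>0$, and let $B=B_{R+T'}$. The difference $w=v-v^\e$ satisfies the equation of Lemma \ref{l-dual}, with $V=\dot W^\e$ and $r=F-v\dot W^\e$.

Take $q>d\vee2$. The $L^q(B)$ norms of $X^\e$ and $Z^\e$ have bounded moments, uniformly in $\e$. By \eqref{split} and Lemma \ref{l-form}, condition \eqref{fb} thus holds with random constants $K_\e$ which form a tight family. Lemma \ref{l-dual} gives
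\[
\sup_{t\le T'}\|v(t)-v^\e(t)\|_{L^2(B_R)}\le C(K_\e,T')\,\|F-v\dot W^\e\|_{L^2(0,T';H^{-1}(B))},
\]
and the right-hand side tends to $0$ in probability. So every solution is the limit of $v^\e$. This proves uniqueness, and also (c).

\subsection{Final step: necessity of (D)}
\label{ss-nec}

Proposition \ref{p-low} shows that (d) implies (a). The other two implications rest on the following lemma.

\begin{lemma}
\label{l-zero}
Suppose that (D) fails. Along a sequence $\e\downarrow0$, let $g^\e\to g$ in probability in $L^2_\loc(\bR^d)$, and let $(\Delta+\dot W^\e)g^\e$ be bounded in probability in $H^{-1}(B_R)$ for every $R$. Then $g=0$ almost surely.
\end{lemma}

\begin{proof}
{\em Step 1.} We show that $\Theta_\e(x)-\bE\Theta_\e\to0$ weakly in $L^2(\Omega)$ for each $x$. Write $\Theta_\e(x)=\vartheta(\zeta_\e)$, where
\[
\vartheta(y,y')=(y+|y'|^2)e^y,\qquad \zeta_\e=(Y_\e(x),\nabla Y_\e(x)/N_\e).
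\]
For $\varphi\in\cD(\bR^d)$, the vector $m_\e=\bE[\zeta_\e W(\varphi)]$ satisfies $|m_\e|\le2N_\e^{-2}\int|\cF\varphi|d\mu\to0$. By the Cameron--Martin formula,
\[
\bE\big[(\Theta_\e(x)-\bE\Theta_\e)\,e^{W(\varphi)-\|\varphi\|_\cH^2/2}\big]=\bE[\vartheta(\zeta_\e+m_\e)-\vartheta(\zeta_\e)]\to0.
\]
These exponentials are total among the square-integrable functionals of $W$, and $\Theta_\e$ is bounded in $L^2(\Omega)$. This proves the claim. By conditioning on $W$, it also holds against variables which are not measurable with respect to $W$.

{\em Step 2.} Fix $\varphi\in\cD(\bR^d)$. By \eqref{psi-eq},
\[
N_\e^2\langle g^\e,\varphi\Theta_\e\rangle=\langle(\Delta+\dot W^\e)g^\e,\varphi\psi_\e\rangle-\langle g^\e,2\nabla\varphi\cdot\nabla\psi_\e+\psi_\e\Delta\varphi\rangle.
\]
By \eqref{psi-b}, the right-hand side divided by $N_\e$ is bounded in probability. Hence $\langle g^\e,\varphi\Theta_\e\rangle\to0$ in probability, and therefore $\langle g,\varphi\Theta_\e\rangle\to0$ in probability.

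Let $E=\{\|g\varphi\|_{L^2}\le k,\ \langle g,\varphi\rangle>0\}$. The variables $1_E\langle g,\varphi\Theta_\e\rangle$ are bounded in $L^2(\Omega)$, so their expectations tend to $0$. On the other hand, Step 1 and dominated convergence in $x$ give
\[
\bE[1_E\langle g,\varphi\Theta_\e\rangle]=\bE\Theta_\e\cdot\bE[1_E\langle g,\varphi\rangle]+o(1).
\]
Since $\bE\Theta_\e\ge1$, we get $P(E)=0$. As $k$ and $\varphi$ are arbitrary, $g=0$.
\end{proof}

Suppose that (D) fails, and let $\chi\in\cD((0,T))$. In case (b), take $g^\e=g=\int\chi(t)v(t)dt$. By Lemma \ref{l-F},
\[
(\Delta+\dot W^\e)g=\int\chi''v\,dt+\int\chi\,(v\dot W^\e-F)dt,
\]
so Lemma \ref{l-zero} applies. In case (c), let $v$ be the limit and take $g^\e=\int\chi v^\e dt$. Then $(\Delta+\dot W^\e)g^\e=\int\chi''v^\e dt$, so the lemma applies again.

In both cases, $\int\chi v\,dt=0$ almost surely for every $\chi$. This is impossible, since $v$ is continuous in $L^2_\loc$ and $v(0)=1$. The proof of Theorem \ref{main} is complete. \qed

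\section{Comparison with the time-integrated equation}
\label{s-wild}

Here we prove Theorem \ref{wild}. Let
\[
|f|_T=\sup_{t\le T}\|f(t)\|_2,\qquad\|F\|_{-2}=\|(1-\Delta)^{-1}F\|_2.
\]
Let $\cN$ be the space of finite sums $\sum_j\chi_j(t)F_j$, with $\chi_j\in\cD((0,\infty))$ and $F_j\in\cP^\infty$. If $u\in\cN$, then $\Box u\in\cN$ and $\cJ\Box u=u$. Every continuous $\rho:[0,\infty)\to L^2(\Omega)$ with $\rho(0)=0$ can be approximated in $|\cdot|_T$ by elements of $\cN$.

\medskip

{\em Step 1.} We claim that for $f\in\bR+\cN$,
\begin{equation}
\label{Jb}
|\cJ(Qf)|_T\le C_{f,T}\|Q\|_{-2}\quad\mbox{for all }Q\in\cP_2\cap\cP^\infty.
\end{equation}
Let $\chi$ be smooth. An integration by parts shows that $\int_0^t\lambda^{-1}\sin((t-s)\lambda)\chi(s)ds$ is $O((1+\lambda^2)^{-1})$, uniformly in $t\le T$. Hence $|\cJ(\chi FQ)|_T\le C\|FQ\|_{-2}$ for $F\in\cP^\infty$. With $Q'=(1-\Delta)^{-1}Q$, we have
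\[
FQ=(1-\Delta)(FQ')+2\dv(Q'\nabla F)-Q'\Delta F.
\]
So $\|FQ\|_{-2}\le C_F\|Q'\|_4\le3C_F\|Q\|_{-2}$, which proves \eqref{Jb}.

Since $K_\mu<\infty$, the family $\phi^\e$ is Cauchy for $\|\cdot\|_{-2}$. Thus $\cT f=\lim_{\e\downarrow0}\cJ(\phi^\e f)$ exists in every $|\cdot|_T$, for all $f\in\bR+\cN$.

\medskip

{\em Step 2.} Let $m_\delta=\int e^{-\delta|\xi|^2/2}\mu(d\xi)$, which tends to $\infty$ as $\delta\downarrow0$. Let $\theta_\delta=\phi^\delta/m_\delta$. Then $\|\theta_\delta\|_2^2\le1/m_\delta$, and
\[
e_\delta(\e):=\bE[\phi^\e\theta_\delta]=m_{\e+\delta}/m_\delta
\]
belongs to $[0,1]$ and tends to $1$ as $\e\downarrow0$. The variable $\phi^\e\theta_\delta-e_\delta(\e)$ lies in $\cH_2$, and
\[
\|\phi^\e\theta_\delta-e_\delta(\e)\|_{-2}^2\le\frac2{m_\delta^2}\iint\frac{e^{-\delta|\eta|^2}}{(1+|\xi+\eta|^2)^2}\mu(d\xi)\mu(d\eta)\le\frac{2K_\mu}{m_\delta}.
\]
Fix $u\in\cN$ and let $w_\delta=\theta_\delta\Box u\in\cN$. By \eqref{Jb}, for all $p$ and $T$,
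\begin{equation}
\label{block}
\sup_{t\ge0}\|w_\delta(t)\|_p\to0,\qquad\sup_{\e>0}|\cJ(\phi^\e w_\delta)-e_\delta(\e)u|_T\to0\qquad\mbox{as }\delta\downarrow0.
\end{equation}

{\em Step 3.} Start from any $v_1\in1+\cN$. Given $v_k\in1+\cN$, let $\rho_k=v_k-1-\cT v_k$. Choose $u_k\in\cN$ with $|\rho_k-u_k|_k\le2^{-k}$. By \eqref{block}, there is $\delta_k$ such that $w_k=\theta_{\delta_k}\Box u_k$ satisfies
\[
\sup_{t\ge0}\|w_k(t)\|_{k+1}\le2^{-k},\qquad\sup_{\e>0}|\cJ(\phi^\e w_k)-e_{\delta_k}(\e)u_k|_k\le2^{-k}.
\]
Set $v_{k+1}=v_k+w_k$. Then $\rho_{k+1}=(\rho_k-u_k)+w_k+(u_k-\cT w_k)$, and so, in turn,
\[
|\rho_{k+1}|_k\le3\cdot2^{-k},\qquad|u_{k+1}|_k\le4\cdot2^{-k},\qquad\sup_{\e>0}|\cJ(\phi^\e w_{k+1})|_k\le5\cdot2^{-k}.
\]

The series $v=v_1+\sum_kw_k$ converges in every $L^p(\Omega)$, uniformly in $t$. The last inequality shows that $\cJ(\phi^\e v_k)\to\cJ(\phi^\e v)$ in $|\cdot|_T$, uniformly in $\e$. We may thus exchange the limits:
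\[
\lim_{\e\downarrow0}\cJ(\phi^\e v)=\lim_{k\to\infty}\cT v_k=\lim_{k\to\infty}(v_k-1-\rho_k)=v-1.
\]
This is \eqref{outer} for the field $U_xv(t)$. Since $\sup_t\|v(t)-v_1(t)\|_2\le1$ and $v_1$ is arbitrary, we obtain infinitely many solutions. \qed

\section{Renormalized equation}
\label{s-ren}

This section contains the proof of Theorem \ref{renorm}. Fix $R,T>0$ and $q>d\vee2$, let $B=B_{R+2T+1}$, and let $\e\in(0,1]$. Let $L_\e$ be the Dirichlet operator on $L^2(B)$ with form
\[
\cE_\e(f)=\int_B\Big(|\nabla f|^2-(\dot W^\e-D_\e(1))f^2\Big)dx.
\]
Choose $\chi\in\cD(B_{R+T+1})$ equal to $1$ on $B_{R+T}$. By finite speed of propagation,
\begin{equation}
\label{cos}
\overline v^{\e}(t)=\cos(t\sqrt{L_\e})\chi\quad\mbox{on }B_R,\mbox{ for }t\le T.
\end{equation}

\subsection{Exponential transformation}

Let $Y^\e=(1-\Delta)^{-1}\phi^\e$ and $\sigma_\e=\|Y^\e\|_2$, so that $D_\e(1)=\sigma_\e^2+\bE|\nabla Y^\e|^2$. Condition (R) implies $\int(1+|\xi|^2)^{-7/4}\mu(d\xi)<\infty$. Therefore $\sigma:=\sup_\e\sigma_\e<\infty$, and the increments of $Y^\e-Y^{\e'}$ have variance at most $o(1)|x-y|^{1/2}$ as $\e,\e'\downarrow0$. By Kolmogorov's criterion, $Y^\e$ is bounded and convergent in $L^2(\Omega;C(\overline B))$.

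Define $Q^\e=e^{2Y^\e}(|\nabla Y^\e|^2-\bE|\nabla Y^\e|^2)$ and
\[
\overline V^\e=e^{2Y^\e}(Y^\e-\sigma_\e^2)+(1-\Delta)^{-1}Q^\e,\qquad\overline Z^\e=-\nabla(1-\Delta)^{-1}Q^\e.
\]
The chain rule gives $e^{Y^\e}(\Delta+\dot W^\e-D_\e(1))e^{Y^\e}=\overline V^\e+\dv\overline Z^\e$. After an integration by parts, we obtain for $u\in H_0^1(B)$,
\begin{equation}
\label{gs}
\cE_\e(e^{Y^\e}u)=\int_Be^{2Y^\e}|\nabla u|^2dx-b_{\overline V^\e,\overline Z^\e}(u,u),
\end{equation}
where the form $b$ is defined in Lemma \ref{l-form}.

\begin{lemma}
\label{l-VZ}
The pair $(\overline V^\e,\overline Z^\e)$ is bounded and convergent in $L^q(\Omega;L^q(B))$.
\end{lemma}

\begin{proof}
By stationarity, we may work at $x=0$. The first term of $\overline V^\e$ converges in $L^q(\Omega)$ because $Y^\e$ is Gaussian.

Since $\mu$ is symmetric, $Y^\e$ and $\nabla Y^\e$ are independent. The Hermite expansion of $e^{2Y^\e}$ therefore gives
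\[
Q^\e=e^{2\sigma_\e^2}\sum_{k\ge0}\frac{2^k}{k!}Q_k^\e.
\]
Here $Q_k^\e\in\cH_{k+2}$ is a multiple Wiener integral whose kernel has Fourier transform
\[
-\frac{\xi\cdot\eta}{(1+|\xi|^2)(1+|\eta|^2)}\prod_{i=1}^k\frac1{1+|\zeta_i|^2}\ \exp\Big(-\frac\e2\Big(|\xi|^2+|\eta|^2+\sum_{i=1}^k|\zeta_i|^2\Big)\Big).
\]
Apply Lemma \ref{l-mu}(b) with $z=\zeta_1+\dots+\zeta_k$. We get
\[
\|(1-\Delta)^{-1/2}Q_k^\e\|_2^2\le(k+2)!\,J\sigma^{2k},
\]
and by dominated convergence $(1-\Delta)^{-1/2}Q_k^\e$ converges in $L^2(\Omega)$. The same is then true of $(1-\Delta)^{-1}Q_k^\e$ and of its gradient. By \eqref{hyper}, the $L^q(\Omega)$ norms of the terms in the resulting series are at most $C2^k(q-1)^{k/2}\sigma^k\sqrt{(k+2)!}/k!$, which is summable.
\end{proof}

\subsection{Convergence in probability}

Every sequence $\e\downarrow0$ has a subsequence along which $(Y^\e,\overline V^\e,\overline Z^\e)$ converges almost surely in $C(\overline B)\times L^q(B)\times L^q(B)^d$. Fix such a subsequence and a point $\omega$ of convergence. Let $A_\e:H_0^1(B)\to H^{-1}(B)$ be given by
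\[
\langle A_\e u,u'\rangle=\int_Be^{2Y^\e}(\nabla u\cdot\nabla u'+\lambda uu')dx-b_{\overline V^\e,\overline Z^\e}(u,u').
\]
By Lemma \ref{l-form}, these operators converge in norm, and they are uniformly coercive if $\lambda=\lambda(\omega)$ is large.

By \eqref{gs}, $(L_\e+\lambda)^{-1}=e^{Y^\e}A_\e^{-1}e^{Y^\e}$. This converges in norm on $L^2(B)$ to a positive injective operator. The limit is thus $(L+\lambda)^{-1}$ for a self-adjoint operator $L\ge-\lambda$, which is determined by the limit of the triple.

The functions $y\mapsto\cos(t\sqrt y)$, $t\le T$, are uniformly bounded and locally equicontinuous on $[-\lambda,\infty)$. Hence $\cos(t\sqrt{L_\e})\chi\to\cos(t\sqrt L)\chi$ in $C([0,T];L^2(B))$. By \eqref{cos}, $\overline v^{\e}$ converges in probability in $C([0,T];L^2(B_R))$.

\subsection{Uniform integrability}

Let $\Lambda_\e=\max(0,-\inf{\rm spec}\,L_\e)$. By \eqref{cos},
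\begin{equation}
\label{dom}
\sup_{t\le T}\|\overline v^{\e}(t)\|_{L^2(B_R)}\le e^{T\sqrt{\Lambda_\e}}\|\chi\|_{L^2}.
\end{equation}
Choose $k$ such that, for every $\e$, the three norms of $(Y^\e,\overline V^\e,\overline Z^\e)$ are at most $k$ on an event $E_\e$ of probability at least $1/2$. Below, the positive constants depend on $k$ but not on $\e$ or $N$.

Let $f\in\cD(B)$, $u=e^{-Y^\e}f$ and $N\ge1$. On $E_\e$, identity \eqref{gs} and Lemma \ref{l-form} give
\[
\cE_\e(f)\ge c\big(\|\nabla u\|_{L^2}^2+N^2\|u\|_{L^2}^2\big)-CN^2\|f\|_{L^2}^2.
\]
Since $\gamma\ge0$, we also have $\|f^2\|_\cH\le e^{2k}\|u^2\|_\cH$ on $E_\e$. Lemma \ref{l-mu}(c) now yields
\begin{equation}
\label{good}
\cE_\e(f)\ge r_N\|f^2\|_\cH-CN^2\|f\|_{L^2}^2\quad\mbox{for all }f\in\cD(B),
\end{equation}
where $r_N=c'\sqrt{N/\beta(N)}$ and $\beta(N)\to0$ as $N\to\infty$.

We regard $\dot W^\e$ as a Gaussian element of $C(\overline B)$, with Cameron--Martin unit ball $\mathcal K$. Let $\mathcal A\subset C(\overline B)$ be the closed set of potentials for which \eqref{good} holds in place of $\dot W^\e$. Then $P(\dot W^\e\in\mathcal A)\ge1/2$, and Borell's inequality \cite{Bo} states that
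\[
P(\dot W^\e\notin\mathcal A+r\mathcal K)\le e^{-r^2/2}\quad\mbox{for all }r>0.
\]
Every $h\in\mathcal K$ satisfies $|\int hf^2dx|\le\|p_\e*f^2\|_\cH\le\|f^2\|_\cH$. So $\dot W^\e\in\mathcal A+r_N\mathcal K$ implies $\Lambda_\e\le CN^2$. We conclude that
\[
P(\Lambda_\e>CN^2)\le\exp\big(-c'^2N/(2\beta(N))\big).
\]

As $\beta(N)\to0$, the right-hand side of \eqref{dom} is bounded in every $L^p(\Omega)$, uniformly in $\e$. Therefore $\overline v^{\e}$ converges in $L^p(\Omega;C([0,T];L^2(B_R)))$. Finally, by stationarity,
\[
\bE|\overline v^{\e}(t,x)-\overline v^{\e'}(t,x)|^2=|B_R|^{-1}\bE\|\overline v^{\e}(t)-\overline v^{\e'}(t)\|^2_{L^2(B_R)}
\]
for every $x$, which gives the pointwise convergence. \qed

\appendix

\section{Deterministic estimates}

\begin{lemma}
\label{l-form}
Let $B$ be a ball and $q>d\vee2$. For $V\in L^q(B)$, $Z\in L^q(B)^d$ and $u,u'\in H_0^1(B)$, let
\[
b_{V,Z}(u,u')=\int_B\big(Vuu'-Z\cdot\nabla(uu')\big)dx,\qquad k=\|V\|_{L^q}+\|Z\|_{L^q}.
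\]
Then $|b_{V,Z}(u,u')|\le Ck\|u\|_{H^1}\|u'\|_{H^1}$. For each $\delta>0$, there is an increasing function $C_\delta$ such that
\[
|b_{V,Z}(u,u)|\le\delta\|\nabla u\|_{L^2}^2+C_\delta(k)\|u\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Let $1/q+1/r=1/2$. Use H\"older's inequality with exponents $(q,r,2)$, the Gagliardo--Nirenberg inequality $\|u\|_{L^r}\le C\|u\|_{L^2}^{1-d/q}\|\nabla u\|_{L^2}^{d/q}$, and Young's inequality.
\end{proof}

\begin{lemma}
For $R,\tau,\delta>0$ and $f\in H^{-1}_\loc(\bR^d)$,
\begin{align}
\label{map}
\|G(\tau,\cdot)*f\|_{L^2(B_R)}&\le(1+\tau)\|f\|_{H^{-1}(B_{R+\tau})},\\
\label{obs}
\|f\|_{H^{-1}(B_R)}&\le C_\delta\left(\int_0^\delta\|G(\tau,\cdot)*f\|_{L^2(B_{R+\delta})}^2d\tau\right)^{1/2}.
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi\in\cD(B_R)$. The function $G(\tau,\cdot)*\varphi$ belongs to $\cD(B_{R+\tau})$, and its $H^1$ norm is at most $(1+\tau)\|\varphi\|_{L^2}$. This gives \eqref{map} by duality.

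Let $z(\tau)=\partial_\tau G(\tau,\cdot)*\varphi$, and let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ near $\delta$. Integrating by parts in $\tau$,
\[
\langle f,\varphi\rangle=\int_0^\delta\langle G(\tau,\cdot)*f,\Box(\chi z)\rangle d\tau.
\]
The function $\Box(\chi z)=\chi''z+2\chi'\partial_\tau z$ is supported in $B_{R+\delta}$, and its $L^2$ norm is at most $C_\delta\|\varphi\|_{H^1}$. This gives \eqref{obs}.
\end{proof}

\begin{lemma}
\label{l-dual}
Let $V\in C^\infty(\bR^d)$, $w\in L^2(0,T;L^2_\loc)$ and $r\in L^2(0,T;H^{-1}_\loc)$ satisfy
\[
w(t)=\int_0^tG(t-s,\cdot)*\big(Vw(s)+r(s)\big)ds.
\]
Let $B=B_{R+T}$, and suppose that
\begin{equation}
\label{fb}
\int Vz^2dx\le\frac12\|\nabla z\|_{L^2}^2+K^2\|z\|_{L^2}^2\quad\mbox{for all }z\in\cD(B).
\end{equation}
Then $\sup_{t\le T}\|w(t)\|_{L^2(B_R)}\le C(K,T)\|r\|_{L^2(0,T;H^{-1}(B))}$, with $C$ increasing in $K$.
\end{lemma}

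\begin{proof}
Fix $t\le T$ and $\varphi\in\cD(B_R)$. Let $z$ be the smooth solution of $\Box z=Vz$ on $[0,t]$ with $z(t)=0$ and $\partial_sz(t)=-\varphi$. By finite speed of propagation, $z(s)\in\cD(B)$. We have $\Box w=Vw+r$ with zero initial data, and testing this against $z$ gives
\[
\langle w(t),\varphi\rangle=\int_0^t\langle r(s),z(s)\rangle ds.
\]
Conservation of energy and \eqref{fb} give
\[
\|\partial_sz\|_{L^2}^2+\frac12\|\nabla z\|_{L^2}^2\le\|\varphi\|_{L^2}^2+K^2\|z\|_{L^2}^2.
\]
By Gronwall's lemma, $\|z(s)\|_{L^2}\le Te^{KT}\|\varphi\|_{L^2}$. Hence $\|z(s)\|_{H^1}\le C(K,T)\|\varphi\|_{L^2}$, and the result follows.
\end{proof}

\section{Estimates for the spectral measure}

\begin{lemma}
\label{l-mu}
Suppose that $\gamma$ is a non-negative measure and (R) holds. Then:
\begin{itemize}
\item[(a)] $\mu(z+B_R)\le C\mu(B_R)$ for all $z\in\bR^d$ and $R>0$;
\item[(b)] $\displaystyle J:=\sup_{z\in\bR^d}\iint\frac{\mu(d\xi)\mu(d\eta)}{(1+|\xi|^2)(1+|\eta|^2)(1+|\xi+\eta+z|^2)}<\infty$;
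\item[(c)] $\beta(N):=\sup_{R\ge N}R^{-3}\mu(B_R)\to0$ as $N\to\infty$, and for $u\in\cD(\bR^d)$ and $N\ge1$,
\[
\|u^2\|_\cH\le C\sqrt{\beta(N)/N}\,\big(\|\nabla u\|_{L^2}^2+N^2\|u\|_{L^2}^2\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a non-zero, even, non-negative $g_0\in\cD(B_{1/2})$ and let $g=g_0*g_0$. Since $\cF g\ge0$ and $\gamma\ge0$, the function $z\mapsto\int g((\xi-z)/R)\mu(d\xi)$ is the Fourier transform of a non-negative measure. It is thus maximal at $z=0$, where it is at most $C\mu(B_R)$. As $g$ is bounded below near the origin, (a) follows by a covering argument.

(b) Let $a_l=2^{-3l}\mu(B_{2^l})$. Condition (R) says that $\sum_{l\ge0}a_l^2<\infty$. Let $s_i=\sum_{l=0}^i2^la_l$. A dyadic decomposition in $|\xi+z|$ and part (a) give
\[
\int_{B_{2^i}}\frac{\mu(d\xi)}{1+|\xi+z|^2}\le Cs_i\quad\mbox{for all }z.
\]
By symmetry, we may restrict the integral in (b) to $|\eta|\le|\xi|$. On the $i$-th dyadic shell for $\xi$, we bound $(1+|\xi|^2)^{-1}$ by $C4^{-i}$ and apply the last inequality twice, first in $\xi$ and then in $\eta$. By Young's convolution inequality,
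\[
J\le C\sum_{i\ge0}4^{-i}s_i^2=C\sum_{i\ge0}\Big(\sum_{l\le i}2^{l-i}a_l\Big)^2\le4C\sum_{l\ge0}a_l^2.
\]

(c) The first statement holds because $a_l\to0$. Write $u=\sum_{j\ge0}u_j$, where $\cF u_0$ is the restriction of $\cF u$ to $B_N$, and $\cF u_j$ is its restriction to $B_{2^jN}\setminus B_{2^{j-1}N}$ for $j\geq 1$. For $i\le j$, the Cauchy--Schwarz inequality and part (a) give
\begin{align*}
\|u_iu_j\|_\cH^2&\le C\|u_i\|_{L^2}^2\int|\cF u_j(\eta)|^2\mu(\eta+B_{2^iN})d\eta\\
&\le C\beta(N)(2^iN)^3\|u_i\|_{L^2}^2\|u_j\|_{L^2}^2.
\end{align*}
Therefore
\[
\|u^2\|_\cH\le C\sqrt{\beta(N)N^3}\Big(\sum_j2^{3j/4}\|u_j\|_{L^2}\Big)^2\le C\sqrt{\beta(N)N^3}\sum_j4^j\|u_j\|_{L^2}^2.
\]
The last sum is at most $\|u\|_{L^2}^2+4N^{-2}\|\nabla u\|_{L^2}^2$.
\end{proof}

\end{document}
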